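\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Softness of Koba-Nielsen Amplitudes]{Ultraviolet Softness of Koba-Nielsen String Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the open and closed Koba-Nielsen amplitudes, for any number of particles and in any dimension, are polynomially bounded on the whole real mass shell once their poles are divided out. They are exponentially small unless some cubic Feynman tree has only soft propagators. For closed strings, under a nondegeneracy condition, we find the exact rate of decay at fixed angles: it is given by the least area of finitely many minimal surfaces in Minkowski space. These results follow from a version of Stirling's formula for Archimedean multivariate local zeta functions of arbitrary polynomials. It bounds the meromorphic continuation by the largest critical value of the integrand, uniformly in all real directions and with only a logarithmic loss.
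\end{abstract}
\maketitle

\section{Introduction}

String amplitudes owe much of their interest to their behavior at high energies. The Veneziano amplitude \cite{Ven} grows at most like a power in the Regge limit, and it decays exponentially at fixed angle. This ultraviolet softness distinguishes strings from point particles, and it is taken as an axiom in recent attempts to characterize string theory, see e.g. \cite{HZ}, \cite{RS}. For four particles it follows from Stirling's formula. For $N$ particles the amplitude is an $(N-3)$-dimensional integral \cite{KN}, which in general diverges at physical momenta. Bocardo-Gaspar, Veys and Z\'u\~niga-Galindo \cite{BVZ} showed that this integral is a multivariate local zeta function with a meromorphic continuation, over every local field of characteristic zero. Their theorem gives a meaning to the amplitude at physical momenta, but it says nothing about its size there.

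In this article we prove ultraviolet softness at the tree level for every $N$, by one estimate that holds on the entire physical region.

\smallskip
Let $\K$ be $\R$ (open strings) or $\C$ (closed strings). Put $\kappa=[\K:\R]$ and $|a|_\K=|a|^\kappa$. Take $N\geq4$, set $x_1=0$, $x_{N-1}=1$, and let $J$ be the set of pairs $1\le i<j\le N-1$ other than $(1,N-1)$. The Koba-Nielsen local zeta function is the meromorphic continuation of
\begin{equation}\label{KNzeta}
Z^{(N)}_\K(\bs)=\int_{\K^{N-3}}\prod_{ij\in J}|x_i-x_j|_\K^{s_{ij}}\,dx_2\cdots dx_{N-2}.
\end{equation}
The amplitude $A^{(N)}_\K(\bk)$ is its value at $s_{ij}=\bk_i\bk_j$. Here the momenta $\bk_1,\dots,\bk_N\in\R^{l+1}$ are multiplied in signature $(-,+,\dots,+)$ and satisfy
\begin{equation}\label{shell}
\sum_i\bk_i=0,\qquad \bk_i\bk_i=2.
\end{equation}
For $\K=\R$, the chambers of the integration domain give the color-ordered amplitudes.

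A \emph{channel} is a subset $S\subset\{1,\dots,N\}$ with $2\le\#S\le N-2$, identified with its complement. We put $\bk_S=\sum_{i\in S}\bk_i$. A cubic tree $\mathcal T$ with $N$ labelled leaves is identified with the $N-3$ channels of its inner edges. With $\N=\{0,1,2,\dots\}$, the distance to the resonances is measured by
\[
\delta(\bk)=\prod_S\min\bigl\{1,\dist\bigl(\tfrac12\bk_S^2-1,-\N\bigr)\bigr\}.
\]
The hardness of the process is measured by
\begin{equation}\label{hard}
E=\max_S|\bk_S^2|,\qquad \mu=\min_S|\bk_S^2|,\qquad W=\min_{\mathcal T}\max_{S\in\mathcal T}|\bk_S^2|.
\end{equation}
We show that there are positive constants $c,C,M$, depending only on $N$, such that
\begin{equation}\label{main}
\delta(\bk)\,\bigl|A^{(N)}_\K(\bk)\bigr|\le C\,(1+E)^M\,e^{-cW}\Bigl(2+\frac E\mu\Bigr)^{-c\mu}
\end{equation}
for all real momenta satisfying (\ref{shell}), see Theorem \ref{Soft}. The same bound holds for each color ordering. The first factor gives polynomial boundedness, including in all soft, collinear and Regge limits. The second gives exponential softness. The third shows that the amplitude falls faster than any prescribed power of the energy once all invariants exceed a fixed threshold.

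At fixed angles we obtain more. Each solution of the scattering equations defines a minimal surface in Minkowski space. The least of the areas of these surfaces bounds the rate of decay from below. For closed strings it gives the exact rate, if the solutions are nondegenerate and no channel is lightlike, see Theorem \ref{Angle}. This establishes the saddle point prediction of Gross and Mende \cite{GM} for the rate in genus zero.

\smallskip
The analytic core of the article concerns arbitrary polynomials. To a multivariate zeta integral $Z(\bs)$ over $\K$ we attach a continuous homogeneous function $H(\sigma)$ on $\R^d$, which is generically the largest critical value of $\sum\sigma_i\log|f_i|$. Theorem \ref{Stirling} states that, away from the poles,
\[
|Z(\sigma)|\le C\,\log^C(3+|\sigma|)\;e^{\kappa H(\sigma)}\qquad\text{for all real }\sigma.
\]
Theorem \ref{Sharp} states that over $\C$ the exponent is exact. The signature of space-time enters only afterwards, through an elementary inequality which forces $H\le0$ for null momenta.

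\section{Discussion of the results}

The saddle point analysis of string amplitudes is due to Gross and Mende \cite{GM} and Gross and Ma\~nes \cite{GMa}. The interpretation of the saddles as minimal surfaces, and of the action as an area, goes back to these works and to Fairlie and Roberts \cite{FR}; for the scattering equations see also \cite{CHY}. At physical momenta the integral diverges and the saddles are in general complex, so that this analysis is not a proof.

Arkani-Hamed, Figueiredo and Remmen \cite[Section 4]{AFR} obtained exponential suppression for all $N$ when all planar invariants are large and positive, so that the integral converges. They observe that for odd $N$ this region contains no real Lorentzian momenta, and they raise the problem of delineating where suppression persists. Theorem \ref{Soft} answers this question on the physical region. Eberhardt and Mizera \cite{EM} built compact contours realizing Witten's prescription \cite{Wit}, and they explored the fixed-angle limit numerically. Kervyn and Stieberger \cite{KS} study the high-energy expansion through resurgence and Lefschetz thimbles. One-loop four-point asymptotics are treated in \cite{BEM}, where the Phragm\'en-Lindel\"of principle is also used.

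For general Euler integrals, steepest descent along a fixed generic direction goes back to Aomoto \cite{Ao}; see \cite{AK}, \cite{MMT}. That method gives no uniformity when critical points collide or escape to infinity, and the latter is what happens in the Regge, soft and collinear limits. We obtain uniformity by adding a quadratic penalty to the phase and by using o-minimality to control the deformed contours. Compact regularized cycles \cite[Section 3.2]{AK} and the likelihood correspondence \cite{HS} are known tools; we include proofs of what we need about them.

Our results are restricted to the tree level, and we do not compute the constants in (\ref{main}). For open strings we do not decide which saddle dominates a given ordering; see however Remark \ref{open}.

\section{Multivariate Local Zeta Functions and Tame Geometry}

Let $f_1,\dots,f_d\in\K[x_1,\dots,x_n]$ be nonzero, with $f_j=x_j$ for $j\le n$. We set
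\[
U=\{x\in\C^n;\ f_1(x)\cdots f_d(x)\ne0\},\qquad L(x)=\bigl(\log|f_i(x)|\bigr)_{i}\in\R^d,
\]
and $h_\sigma=\langle\sigma,L\rangle$ for $\sigma\in\R^d$. The map $L:U\to\R^d$ is proper. Let $\Omega=U$ if $\K=\C$, and let $\Omega$ be a connected component of $U\cap\R^n$ if $\K=\R$. We study
\[
Z(\bs)=\int_\Omega\prod_{i=1}^d|f_i(x)|_\K^{s_i}\,\frac{dx}{|x_1\cdots x_n|_\K}
\]
under two hypotheses:

\noindent(H1) the integral converges absolutely on a nonempty open subset of $\C^d$;

\noindent(H2) for generic $\bs\in\C^d$, the form $\sum s_i\,df_i/f_i$ has a zero in $U$.

\noindent For real $\bs=\sigma$, the zeros of this form are the critical points of $h_\sigma$.

By Hironaka's theorem \cite{H}, $U$ has a smooth projective compactification $X$ over $\K$ with a simple normal crossings boundary $\bigcup_aD_a$. Near a $\K$-point, the boundary is a union of coordinate hyperplanes in coordinates defined over $\K$. We fix $X$ and put
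\[
\ell_a(\bs)=\sum_is_i\operatorname{ord}_{D_a}f_i,\qquad \nu_a=1+\operatorname{ord}_{D_a}\frac{dx}{x_1\cdots x_n}.
\]
Since $L$ is proper, no $\ell_a$ vanishes identically. A partition of unity on $X$ reduces $Z$ to monomial integrals, and hence $Z(\bs)/\prod_a\Gamma(\ell_a(\bs)+\nu_a)$ is entire, see \cite[Chapter 5]{Igusa}. We define
\[
\delta(\bs)=\prod_a\min\{1,\dist(\ell_a(\bs)+\nu_a,-\N)\},\qquad\Lambda(\sigma)=\log(3+|\sigma|).
\]
Estimates for $\delta|Z|$ are understood at points where $\delta\neq0$. The letters $c,C$ denote positive constants depending only on the polynomials and on $X$; they may change from line to line.

The word \emph{definable} refers to the real field with exponentiation, which is o-minimal \cite{Wil}. We use the following facts.

\begin{theorem}\label{tame}
(i) A compact definable set has a definable triangulation compatible with finitely many given definable subsets \cite[Chapter 8]{vdD}.

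\noindent(ii) (Hardt triviality, \cite[Chapter 9]{vdD}.) Let $(Y_t)$ be a definable family of subsets of a definable set $V$. The parameter space is a finite union of cells $P$, each definably homeomorphic to an open cube, with the following property. For $t_0\in P$ there is a definable homeomorphism $(t,v)\mapsto(t,\Phi_t(v))$ of $P\times V$ with $\Phi_{t_0}=\mathrm{id}$ and $\Phi_t(Y_{t_0})=Y_t$.

\noindent(iii) Smooth forms are integrable on continuous definable simplices and satisfy Stokes' formula; these integrals compute the period pairing \cite{Hub}.

\noindent(iv) Let $(A_t)$ be a definable family of $k$-dimensional sets, and let $g_t:A_t\to\R^j\times(S^1)^{k-j}$ be a definable family of maps. There is a constant $C$ such that
\[
\int_{A_t}(\varphi\circ g_t)\,|g_t^*\mathrm{vol}|\le C\int\varphi\,\mathrm{vol}
\]
for all $t$ and all measurable $\varphi\ge0$.
\end{theorem}

Part (iv) follows from the area formula, because the finite fibers in a definable family have bounded cardinality. For $k=1$ it bounds the variation of an argument along the paths of a definable family.

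\section{Critical Values and Growth of Local Zeta Functions}

\begin{lemma}\label{H}
There is a unique continuous function $H:\R^d\to\R$ which, outside a proper algebraic subset, equals the largest critical value of $h_\sigma$. It is positively homogeneous of degree one, and the following assertions hold.

\noindent(i) $h_\sigma(x)\le H(\sigma)$ for every $\sigma\in\R^d$ and every critical point $x$ of $h_\sigma$.

\noindent(ii) If $r=|\sigma'-\sigma|>0$, then
\[
|H(\sigma')-H(\sigma)|\le Cr\log(2+|\sigma|/r)\le C(1+\Lambda(\sigma)r).
\]

\noindent(iii) For every $\sigma$ there are a point $\sigma'\in\R^d$ with $|\sigma'-\sigma|\le1$ and a critical point $x$ of $h_{\sigma'}$ such that $h_{\sigma'}(x)=H(\sigma')$ and $|L(x)|\le C\Lambda(\sigma)$.
\end{lemma}

\begin{proof}
Let $\mathcal L\subset U\times\C^d$ be defined by $\sum s_i\,df_i/f_i=0$. These equations can be solved for $s_1,\dots,s_n$. Thus $\mathcal L$ is a vector bundle over $U$, and it is irreducible of dimension $d$. By (H2) the projection $\mathcal L\to\C^d$ is dominant. It commutes with scaling, so it is a finite unramified covering over $\{Q\ne0\}$ for some homogeneous polynomial $Q$ of degree $m\geq1$. After replacing $Q$ by a power, all functions $Qf_i^{\pm1}$ on $\mathcal L$ are integral over $\C[\bs]$. They are then bounded over $|\bs|=1$. Normalizing so that $|Q(\bs)|\le|\bs|^m$, we get
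\begin{equation}\label{Lbound}
|L(x)|\le C+C\log\bigl(|\bs|^m/|Q(\bs)|\bigr)\qquad\text{for }(x,\bs)\in\mathcal L,\ Q(\bs)\ne0.
\end{equation}
The part of degree $m$ of the polynomial $u\mapsto Q(\sigma+ru)$ is $r^mQ(u)$. By equivalence of norms,
\begin{equation}\label{Qbig}
\sup\{|Q(\sigma+ru)|;\ u\in\R^d,\ |u|<1\}> cr^m\qquad\text{for all }\sigma\in\R^d,\ r>0.
\end{equation}

For real $\sigma'$ with $Q(\sigma')\ne0$, let $H(\sigma')$ be the largest critical value of $h_{\sigma'}$. We claim that for all $(x,\sigma)\in\mathcal L$ with $\sigma$ real and $r=|\sigma-\sigma'|>0$,
\begin{equation}\label{transport}
h_\sigma(x)\le H(\sigma')+Cr\log(2+|\sigma|/r).
\end{equation}
Approximate $(x,\sigma)$ by a point $(x^1,\bs^1)\in\mathcal L$ with $Q(\bs^1)\ne0$ and $|\bs^1-\sigma|<r$. By (\ref{Qbig}) there is $\bs^2$ with $|\bs^2-\sigma|<r$ and $|Q(\bs^2)|>cr^m$. The set $\{Q=0\}$ has real codimension two in $\C^d$. So after a small complex move of $\bs^2$, the segments $[\bs^1,\bs^2]$ and $[\bs^2,\sigma']$ avoid it. Lift this broken line to $\mathcal L$, starting at $x^1$. The real part of the equation defining $\mathcal L$ gives, along the lift,
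\[
d\langle\re\bs,L\rangle=\langle d\re\bs,L\rangle+\langle\im\bs,d\arg f\rangle .
\]
The second term contributes at most $Cr$, by Theorem \ref{tame}(iv) and because $|\im\bs|\le r$. For the first term, parametrize either segment by $t\in[0,1]$, starting from $\bs^2$. On it $Q=Q(\bs^2)\prod_j(1-\alpha_jt)$, with at most $m$ factors, and $\int_0^1\log|1-\alpha t|\,dt\ge-C$ uniformly in $\alpha\in\C$. Hence (\ref{Lbound}) gives $\int_0^1|L|\,dt\le C\log(2+|\sigma|/r)$. The segments have length at most $2r$, and the lift ends at a critical point of $h_{\sigma'}$. Letting $(x^1,\bs^1)$ tend to $(x,\sigma)$, we obtain (\ref{transport}).

Applying (\ref{transport}) in both directions gives the first inequality of (ii) on the dense set $\{Q\neq0\}\cap\R^d$. Hence $H$ extends continuously, and the inequality holds everywhere. The second inequality follows from $2+|\sigma|/r\le(2+|\sigma|)(1+1/r)$. Letting $\sigma'\to\sigma$ in (\ref{transport}) gives (i). Finally, (iii) follows from (\ref{Lbound}) and from (\ref{Qbig}) with $r=1$.
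\end{proof}

The two main results on local zeta functions are the following.

\begin{theorem}\label{Stirling}
For all $\bs=\sigma+i\tau\in\C^d$,
\[
\delta(\bs)\,|Z(\bs)|\le C\,\Lambda(\sigma)^C\exp\bigl(\kappa H(\sigma)+C|\tau|\bigr).
\]
\end{theorem}

\begin{theorem}\label{Sharp}
Let $\K=\C$. Take $\sigma\in\R^d$ such that $\ell_a(\sigma)\neq0$ for all $a$ and all critical points of $h_\sigma$ are nondegenerate. Let $\bs(\zeta)=\zeta\sigma+b(\zeta)$, where $b$ is holomorphic at $\infty$ and $b(\infty)\in\R^d$. Then $H(\sigma)$ is the largest critical value of $h_\sigma$, and for each integer $j\geq1$,
\[
\limsup_{\lambda\to+\infty}\frac1\lambda\log\Bigl(\delta(\bs(\lambda))^j\,|Z(\bs(\lambda))|\Bigr)=2H(\sigma).
\]
\end{theorem}

\section{Road Map of the Proof}

We first replace $\Omega$ by a compact cycle. We then push this cycle down along a proper modification of $h_\sigma$, and we use o-minimality to keep its complexity independent of $\sigma$. The maximum principle removes the spurious poles introduced in the first step. We begin with the simplest case.

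\subsection{Example}\label{ExBeta}
Take $f=(x,1-x)$, $\Omega=(0,1)$ and $\sigma=(a,b)$. Then $Z=\Gamma(a)\Gamma(b)/\Gamma(a+b)$, and the compact cycle is Pochhammer's contour. The only critical point is $x=a/(a+b)$, and
\[
H(a,b)=a\log|a|+b\log|b|-(a+b)\log|a+b|.
\]
For $a,b$ both large, Theorem \ref{Stirling} gives the exponential factor in Stirling's formula. For $a$ fixed and $|b|\to\infty$ the critical point tends to the boundary, and $H=-a\log|b|+O(1)$. The same theorem now gives the Regge power $|b|^{-a}$, up to logarithms.

\subsection{Compact cycles}
If $\K=\R$, we put $V=U$ and $F_i=\pm f_i$, with the sign chosen so that $F_i>0$ on $\Omega$. If $\K=\C$, we put $V=U\times\overline U$, where $\overline U$ carries the conjugate complex structure. We then embed $\Omega$ diagonally and put $F_i(x,y)=f_i(x)\overline{f_i(y)}$. Write $L_V=L$ in the first case and $L_V(x,y)=(L(x),L(y))$ in the second.

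Let $\widetilde V\to V$ be the covering with group $\Z^d$ whose points are the pairs $(v,\theta)$, where $\theta_i$ is a determination of $\arg F_i(v)$. We lift $\Omega$ by $\theta=0$. Then $Z(\bs)=\int_\Omega\eta_{\bs}$, where
\[
\eta_{\bs}=\exp\langle\bs,\log|F|+i\theta\rangle\;\omega .
\]
Here $\omega$ is a constant multiple of $\bigwedge_{j=1}^{\kappa n}dz_j/z_j$, the $z_j$ being the holomorphic coordinates of $V$. The form $\eta_{\bs}$ is holomorphic of top degree, hence closed. A definable chain in $\widetilde V$ means a finite sum of lifts of definable simplices.

\begin{proposition}\label{cycle}
There are a compact $\kappa n$-cycle $\gamma$ in $\widetilde V$ and a finite product $\Delta(\bs)$ of factors $e^{2\pi i\ell_a(\bs)}-1$, possibly repeated, such that $\Delta(\bs)Z(\bs)=\int_\gamma\eta_{\bs}$.
\end{proposition}

\begin{proof}
Compactify $V$ by $X$, or by the product of $X$ with its conjugate. Take the real oriented blow-up along the boundary components, and delete the faces lying over those components which do not meet the closure of $\Omega$. The result is a semialgebraic manifold with corners $V'$, with interior $V$. The functions $F_i/|F_i|$ extend to $V'$, so the covering extends as well. The closure $\Omega'$ of $\Omega$ in $V'$ is compact, and its lift is a cycle relative to the boundary.

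The circle acts on the face over a boundary component by rotating the normal direction, and this action preserves the intersections with the other faces. One full turn lifts to a homotopy from the identity to a deck transformation $t_a$, which multiplies $\eta_{\bs}$ by $e^{2\pi i\ell_a(\bs)}$. Hence $t_a-1$ kills the homology of the lift of every intersection of faces contained in that face. By Mayer--Vietoris, a product $\Delta$ of such elements kills the homology of the lift of $\partial V'$.

Thus $\Delta\,\partial\Omega'=\partial\beta$ for a chain $\beta$ in the lifted boundary. Since $V\subset V'$ is a homotopy equivalence,
\[
\Delta\Omega'-\beta-\gamma=\partial\Sigma
\]
with $\gamma$ a compact cycle in $\widetilde V$. By triangulation, all these chains can be taken semialgebraic.

Let $\bs$ be as in (H1). Then $\re\ell_a(\bs)+\nu_a>0$ for each component that was not deleted. In local coordinates $u$ in which the boundary is $u_1\cdots u_r=0$, the form $\eta_{\bs}$ therefore has logarithmic poles and a coefficient that is $O(|u_1\cdots u_r|^{c})$, for some rational $c>0$. We have $|u|^c\,d\log|u|=c^{-1}d(|u|^c)$. Consequently $\eta_{\bs}$ and $dL_V\wedge\eta_{\bs}$ are combinations, with bounded coefficients, of products of differentials of bounded semialgebraic functions. By Theorem \ref{tame}(iv), they are absolutely integrable on the parts of our chains lying over $V$.

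Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi_R=\chi(|L_V|/R)$. This function vanishes near $\partial V'$, in particular on $\beta$. Stokes' formula gives
\[
\int_{\partial\Sigma}\chi_R\,\eta_{\bs}=\int_\Sigma d\chi_R\wedge\eta_{\bs}=O(1/R).
\]
Letting $R\to\infty$ proves the identity on an open set, and hence everywhere.
\end{proof}

\subsection{Uniform steepest descent}

\begin{lemma}\label{bounded}
Let $(Y_t)$ be a definable family of compact subsets of $V$, with preimages $\widetilde Y_t$ in $\widetilde V$. There are a constant $C$ and a definable family of embedded simplices in $V$ with the following property. Whenever $\gamma$ is homologous in $\widetilde V$ to a cycle in $\widetilde Y_t$, it is homologous to a sum of at most $C$ oriented lifts of simplices of this family, which lie in $\widetilde Y_t\cap\{|\theta|\le C\}$.
\end{lemma}

\begin{proof}
It suffices to treat one cell $P$ of Theorem \ref{tame}(ii), and we may assume that the hypothesis holds at some $t_0\in P$. Triangulate $Y_{t_0}$, and choose a finite simplicial cycle $\gamma_0$ in $\widetilde Y_{t_0}$ homologous to $\gamma$. Since $P$ is contractible, $\Phi_t$ lifts to a continuous family $\widetilde\Phi_t$ with $\widetilde\Phi_{t_0}=\mathrm{id}$. Then $\widetilde\Phi_t(\gamma_0)$ lies in $\widetilde Y_t$, is homologous to $\gamma$, and consists of a fixed number of simplices from a definable family.

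Join $t_0$ to $t$ by a segment in the cube. For $v\in Y_{t_0}$, the resulting paths from $v$ to $\Phi_t(v)$ form a definable family. By Theorem \ref{tame}(iv), the variation of $\theta$ along them is bounded. Hence $\theta$ is bounded on $\widetilde\Phi_t(\gamma_0)$, uniformly in $t$.
\end{proof}

\begin{proposition}\label{descent}
For all $\bs=\sigma+i\tau$,
\[
\Bigl|\int_\gamma\eta_{\bs}\Bigr|\le C\,\Lambda(\sigma)^{\kappa n}\exp\bigl(\kappa H(\sigma)+C|\tau|\bigr).
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=\Lambda(\sigma)^{-2}$ and consider $g=h_\sigma+\varepsilon|L|^2$ on $U$. This function is proper and bounded below. We have $dg=\langle\sigma+2\varepsilon L,dL\rangle$. So a critical point $x$ of $g$ is a critical point of $h_{\sigma'}$ for the \emph{real} vector $\sigma'=\sigma+2\varepsilon L(x)$. With $r=|\sigma'-\sigma|$, Lemma \ref{H}(i) and (ii) give
\[
g(x)=h_{\sigma'}(x)-\frac{r^2}{4\varepsilon}\le H(\sigma)+C(1+\Lambda r)-\frac{\Lambda^2r^2}4\le H(\sigma)+C_1,
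\]
where $\Lambda=\Lambda(\sigma)$ and $C_1$ does not depend on $\sigma$.

The function $g_V=\langle\sigma,\log|F|\rangle+\varepsilon|L_V|^2$ on $V$ is $g$ if $\K=\R$, and it is $g(x)+g(y)$ if $\K=\C$. It is proper, and all its critical values are less than $\beta=\kappa(H(\sigma)+C_1)+1$. The gradient flow therefore deforms $\gamma$ into the preimage of the compact set $Y=\{g_V\le\beta\}$, see \cite[Theorem 3.1]{Mil}. These sets belong to one definable family, with parameters $(\sigma,\varepsilon,\beta)$. We replace $\gamma$ by the cycle given by Lemma \ref{bounded}. On this cycle,
\[
\bigl|\exp\langle\bs,\log|F|+i\theta\rangle\bigr|\le\exp\bigl(\beta-\varepsilon|L_V|^2+C|\tau|\bigr).
\]
Expand $\omega$ using $dz_j/z_j=d\log|z_j|+i\,d\arg z_j$. The functions $\log|z_j|$ are among the components of $L_V$. So Theorem \ref{tame}(iv) bounds the integral of $e^{-\varepsilon|L_V|^2}|\omega|$ over each simplex by $C\varepsilon^{-\kappa n/2}$. The proposition follows.
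\end{proof}

\subsection{Proof of Theorem \ref{Stirling}}

Fix $v\in\R^d$ with $0<|\ell_a(v)|\le1/8$ for all $a$. Given $\bs$, let $A$ be the set of indices $a$ for which $|\ell_a(\bs)+\nu_a+m_a|<1/4$ for some $m_a\in\N$. The function
\[
\Psi(\zeta)=Z(\bs+\zeta v)\prod_{a\in A}\bigl(\ell_a(\bs+\zeta v)+\nu_a+m_a\bigr)
\]
is holomorphic on $|\zeta|\le1$, and $|\Psi(0)|\ge\delta(\bs)|Z(\bs)|$.

For each $a$, at most one $\zeta$ with $|\zeta|\le2$ satisfies $\ell_a(\bs+\zeta v)\in\Z$. Hence some circle $|\zeta|=\rho$, with $1/(2\Lambda)\le\rho\le1/\Lambda$, stays at distance at least $c/\Lambda$ from all these points. On this circle $|\Delta(\bs+\zeta v)|\ge c\Lambda^{-C}$. Moreover $H(\sigma+v\re\zeta)\le H(\sigma)+C$ there, by Lemma \ref{H}(ii). Propositions \ref{cycle} and \ref{descent} now bound $\Psi$ on the circle, and the maximum principle gives the theorem. \qed

\subsection{Proof of Theorem \ref{Sharp}}

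Since all $\ell_a(\sigma)$ are nonzero, there is a neighborhood of $\bigcup D_a$ containing no critical point of $h_{\sigma'}$, for all $\sigma'$ near $\sigma$. Letting a generic $\sigma'$ tend to $\sigma$, we see that $H(\sigma)$ is a critical value of $h_\sigma$. It is the largest one by Lemma \ref{H}(i). The critical points of $h_\sigma$ form a compact discrete set, so they are finite in number. The inequality $\le$ in the theorem follows from Theorem \ref{Stirling}.

\smallskip\textbf{(1)} We claim that, as $y\to+\infty$,
\begin{equation}\label{phase}
y^nZ(\bs(iy))=\sum_xc_x\,e^{2iyh_\sigma(x)}+o(1),\qquad c_x>0,
\end{equation}
where $x$ runs over the critical points. We use a partition of unity on $X$.

Near a boundary point, $h_\sigma=\sum_{k\le r}\ell_k(\sigma)\log|u_k|+\re\psi(u)$ with $\psi$ holomorphic. Replacing $u_1$ by $u_1e^{\psi/\ell_1(\sigma)}$ removes $\psi$. The contribution of such a chart is then the continuation of
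\[
\int\varphi_y(u)\prod_{k\le r}|u_k|^{2\lambda_k-2}\,du .
\]
Here $\varphi_y$ stays in a bounded subset of $C_c^\infty$, the $\re\lambda_k$ are bounded, and $|\lambda_k|\ge cy$. Repeated integration by parts, using $\partial\bar\partial|u|^{2\lambda}=\lambda^2|u|^{2\lambda-2}$, produces the continuation and shows that it is $O(y^{-\infty})$.

The remaining part is a compactly supported oscillatory integral with phase $2yh_\sigma$. Its amplitude converges in $C^\infty$ to a function that is positive at the critical points. The Hessian of the real part of a holomorphic function has signature zero at a nondegenerate critical point. Stationary phase gives (\ref{phase}).

\smallskip\textbf{(2)} Suppose that the upper limit in the theorem is less than some real number $\beta<2H(\sigma)$. Let $\epsilon_a$ be the sign of $\ell_a(\sigma)$, and put
\[
\Pi(\zeta)=\prod_a\bigl(1-e^{2\pi i\epsilon_a\ell_a(\bs(\zeta))}\bigr),\qquad G(\zeta)=\zeta^ne^{-\beta\zeta}\,\Pi(\zeta)^jZ(\bs(\zeta)).
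\]
For large $R$, the function $G$ is holomorphic on the region $\mathcal R$ given by $\re\zeta\ge0$, $\im\zeta\ge0$, $|\zeta|\ge R$. On $\mathcal R$ the numbers $\epsilon_a\im\ell_a(\bs(\zeta))$ are bounded below, so $|\Pi|\le C\delta(\bs(\zeta))$. By Theorem \ref{Stirling}, $G$ has exponential type on $\mathcal R$. It is bounded on the real ray by assumption, and on the imaginary ray by (\ref{phase}). By the Phragm\'en-Lindel\"of principle, $G$ is bounded on $\mathcal R$.

Put $\vartheta=2H(\sigma)-\beta>0$. Moving the contour to the right, along two horizontal half-lines, gives
\[
\int_{iT}^{2iT}G(\zeta)e^{-\vartheta\zeta}d\zeta=O(1)\qquad\text{as }T\to\infty.
\]
On the other hand, $\Pi(iy)\to1$. By (\ref{phase}), the same integral equals
\[
i^{n+1}T\Bigl(\sum_{h_\sigma(x)=H(\sigma)}c_x+o(1)\Bigr).
\]
This is a contradiction. \qed

\section{Local Zeta Functions of Koba-Nielsen Type}

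We now take $n=N-3$, $d=\#J$, and the polynomials $x_j-x_i$ for $ij\in J$. Then $U$ is the moduli space $\mathcal M_{0,N}$, with $x_N=\infty$. The function $Z_\K^{(N)}(\bs)$ is obtained from $Z$ by adding $1$ to each $s_{1j}$ and, if $\K=\R$, summing over the chambers. Hypothesis (H1) is \cite[Theorem 6.1]{BVZ}. Hypothesis (H2) holds because, for $\sigma$ in the positive orthant, $h_\sigma$ has a maximum in each bounded real chamber.

We take $X=\overline{\mathcal M}_{0,N}$, whose boundary components $D_S$ correspond to the channels. The exponents $\ell_S+\nu_S$ are the affine functions appearing in \cite[Proposition 5.3]{BVZ}. Under (\ref{shell}) they become $\frac12\bk_S^2-1$, so the two definitions of $\delta$ agree.

A symmetric $N\times N$ matrix with zero row sums is determined linearly by its diagonal and its entries in $J$, and these can be prescribed freely. We extend each $\sigma\in\R^d$ to such a matrix $(\sigma_{ij})$ with zero diagonal, and we put $\sigma_S=\sum_{i,j\in S}\sigma_{ij}$. Then $\ell_S(\sigma)=\sigma_S/2$. We define $E$, $\mu$, $W$ as in (\ref{hard}), with $\sigma_S$ in place of $\bk_S^2$. Note that $E$ is a norm on $\R^d$. We set
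\[
\Theta=W+\mu\log(2+E/\mu),
\]
where the last term is $0$ if $\mu=0$. Changing all the $\sigma_S$ by a bounded amount changes $\Theta$ by $O(\Lambda(\sigma))$.

\subsection{The area integral}
For $x\in U$ and $w\in\C$ we put
\[
\mathcal E(w)=\sum_{i,j<N}\frac{\sigma_{ij}}{(w-x_i)(\bar w-\bar x_j)},\qquad q(w)=\sum_{i,j<N}\frac{\sigma_{ij}}{(w-x_i)(w-x_j)}.
\]
Since $\sigma_{ii}=0$ and $\sum_{i,j<N}\sigma_{ij}=0$, both functions are integrable on $\C$, and both are $O(|w|^{-3})$ at infinity. The function $\mathcal E$ is real. For $a\ne b$, the integral of $(w-a)^{-1}(\bar w-\bar b)^{-1}$ over $|w|<R$ is $2\pi\log(R/|a-b|)+o(1)$. Hence
\begin{equation}\label{area}
\int_\C\mathcal E=-4\pi h_\sigma(x).
\end{equation}
The residue of $q$ at $x_i$ is $2\sum_{j\ne i,N}\sigma_{ij}/(x_i-x_j)$. At a critical point of $h_\sigma$ these residues vanish for $2\le i\le N-2$; these are the scattering equations. Then $q$ has at most two poles, both simple, and it is $O(|w|^{-3})$. So $q\equiv0$ at a critical point.

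\begin{lemma}\label{mass}
For all $\sigma\in\R^d$ and $x\in U$, the integral $I=\int_\C|\mathcal E|$ satisfies $I\ge c\,\Theta(\sigma)$.
\end{lemma}

\begin{proof}
An affine change of $w$ and of the $x_i$ preserves the integrals of $|\mathcal E|$. After any such change, put $P(w)=\prod_{j<N}(w-x_j)/(1+|x_j|)$ and
\[
R(w,w')=P(w)\overline P(w')\sum_{i,j<N}\frac{\sigma_{ij}}{(w-x_i)(w'-\bar x_j)},
\]
where $\overline P$ has the conjugate coefficients. This is a polynomial of bounded degree. Let $O=\{1<|w|<2\}$. We have $|P|\le C$ on $O$, and $\int_O|R(w,\bar w)|$ is a norm on such polynomials. Hence the coefficients of $R$ are at most $C\int_O|\mathcal E|$.

Consider a contour of bounded length, in a fixed bounded set, at distance at least $1/2$ from all the $x_j$. On it $|P|\ge c$. If it encloses exactly the points $x_i$ with $i\in S$, a double residue computation gives
\begin{equation}\label{residue}
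|\sigma_S|\le C\int_O|\mathcal E|.
\end{equation}

\textbf{(1)} Start from the singletons $\{1\},\dots,\{N-1\}$ and repeatedly merge the two closest clusters of points. The $N-3$ clusters created before the last step are the channels of a cubic tree. If $S$ is created at distance $r$, then its diameter is at most $Nr$, and its distance from the other points is at least $r$. Move a point of $S$ to $0$ and rescale so that $r=1$. Apply (\ref{residue}) to the boundary of the union of the discs of radius $1/2$ around the points of $S$. This gives $I\ge cW\ge c\mu$.

\textbf{(2)} Let $\rho=\max_{i<j<N}|x_i-x_j|^{\pm1}$, in the original coordinate. We have $\sigma_{ij}=R(x_i,\bar x_j)/\bigl(P'(x_i)\overline{P'(x_j)}\bigr)$ for $i,j<N$. Hence $E\le C\rho^CI$.

\textbf{(3)} Since $x_1=0$ and $x_{N-1}=1$, for $\rho\geq4$ there are distinct $i,j,k<N$ with $|x_k-x_i|\ge\frac12\rho|x_j-x_i|$. Between these two distances there are at least $\log_2\rho-C$ disjoint dyadic annuli centered at $x_i$ that contain no marked point. Each of them encloses a channel. Rescale it to $O$ and apply (\ref{residue}) to the circle $|w|=3/2$. The annulus then contributes at least $c\mu$ to $I$. Together with (1), this gives $I\ge c\mu(1+\log\rho)$.

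If $\mu>0$, then (2) and (3) yield
\[
\log(2+E/\mu)\le C+C\log\rho+\log(2+I/\mu)\le CI/\mu .
\]
With (1), this proves the lemma.
\end{proof}

\subsection{Lorentzian signature}

\begin{proposition}\label{Lorentz}
Let $G$ be a real symmetric $N\times N$ matrix with at most one negative eigenvalue. If $|G_{ij}-\sigma_{ij}|\le B$ for all $i,j$, then
\[
H(\sigma)\le-c\,\Theta(\sigma)+C(1+B)\Lambda(\sigma).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{H}(ii) and (iii), we may move $\sigma$ by at most $1$, increase $B$ by a constant, and assume that $H(\sigma)=h_\sigma(x)$ for a critical point $x$ with $|L(x)|\le C\Lambda(\sigma)$.

Let $u=a+ib$ with $a,b\in\R^N$, and let $\lambda_1\ge\lambda_2$ be the eigenvalues of the Gram matrix of $a,b$ with respect to $G$. Then $G(u,\bar u)=\lambda_1+\lambda_2$ and $|G(u,u)|=\lambda_1-\lambda_2$. Since $G$ is not negative definite on any plane, $\lambda_1\ge0$. Therefore
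\[
G(u,\bar u)+|G(u,u)|\ge0.
\]
Take $u_i=1/(w-x_i)$ for $i<N$ and $u_N=0$. As $q\equiv0$, we obtain
\begin{equation}\label{almost}
\mathcal E(w)\ge-2B\Bigl(\sum_{i<N}|w-x_i|^{-1}\Bigr)^2.
\end{equation}

Let $T$ be the maximum of $3+|\sigma|$ and of the numbers $|x_i-x_j|^{\pm1}$. Then $\log T\le C\Lambda(\sigma)$. On the region where $|w|\le T^3$ and all $|w-x_i|\ge T^{-3}$, the negative part of $\mathcal E$ has integral at most $CB\log T$, by (\ref{almost}). On the small disc around $x_i$ we have $|\mathcal E|\le CT^2/|w-x_i|$. For $|w|\ge T^3$ we have $|\mathcal E|\le CT^2/|w|^3$. These remaining regions contribute $O(1)$. By (\ref{area}) and Lemma \ref{mass},
\[
-4\pi H(\sigma)\ge I-C(1+B)\Lambda(\sigma)\ge c\,\Theta(\sigma)-C(1+B)\Lambda(\sigma).\qedhere
\]
\end{proof}

Let $\bp_1,\dots,\bp_N\in\R^{l+1}$ be null vectors with sum zero. We write $H(\bp)$, $W(\bp)$, etc., for the values at $\sigma_{ij}=\bp_i\bp_j$; then $\sigma_S=\bp_S^2$. The next result shows that $W$ is the right measure of hardness, up to a logarithm.

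\begin{proposition}\label{null}
For such momenta,
\[
-C\,W\log(2+E/W)\le H(\bp)\le-c\,\Theta(\bp),
\]
where the left side is $0$ if $W=0$. In particular $H(\bp)\le0$, with equality if and only if there is a cubic tree $\mathcal T$ with $\bp_S^2=0$ for all $S\in\mathcal T$.
\end{proposition}

\begin{proof}
For the upper bound, apply Proposition \ref{Lorentz} to $\lambda\sigma$ with $B=0$, divide by $\lambda$, and let $\lambda\to\infty$.

The point $\sigma$ is at distance at most $CW$ from a subspace $\{\sigma_S=0\text{ for }S\in\mathcal T\}$. By Lemma \ref{H}(ii), it suffices for the lower bound to show that $H\ge0$ on such a subspace.

Choose a cyclic order for which $\mathcal T$ is planar. We use the dihedral coordinates $u_S$, indexed by the planar channels, see \cite[Section 2]{Brown}. The planar $\sigma_S$ are linear coordinates on $\R^d$, and $h_\sigma=\frac12\sum\sigma_S\log|u_S|$. At the point $\bigcap_{S\in\mathcal T}D_S$, the $u_S$ with $S\in\mathcal T$ are local coordinates that vanish, and the other $u_S$ equal $1$. So for $\sigma$ in the subspace, $h_\sigma=\re\psi(u)$ near this point, where $\psi$ is a real power series with $\psi(0)=0$.

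Take a small real $u$ with nonzero coordinates. Define $\sigma'$ by $\sigma'_S=-2u_S\,\partial\psi/\partial u_S$ for $S\in\mathcal T$, and $\sigma'_S=\sigma_S$ for the other planar channels. Then $u$ is a critical point of $h_{\sigma'}$. As $u\to0$, we have $\sigma'\to\sigma$ and $h_{\sigma'}(u)\to0$. Lemma \ref{H}(i) and the continuity of $H$ give $H(\sigma)\ge0$.
\end{proof}

For null momenta and a critical point $x$, the map
\begin{equation}\label{surface}
w\longmapsto\sum_{i<N}\bp_i\log|w-x_i|\in\R^{l+1}
\end{equation}
is harmonic, and it is conformal because $q\equiv0$. Its induced metric is $\frac12\mathcal E\,|dw|^2$, which is nonnegative by (\ref{almost}) with $B=0$. It is thus a minimal surface, possibly degenerate, and its area is $-2\pi h_\sigma(x)$ by (\ref{area}).

\section{High-Energy Behavior of Koba-Nielsen String Amplitudes}

\subsection{The physical region}

\begin{theorem}\label{Soft}
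Let $N\ge4$, and let $\K$ be $\R$ or $\C$. There are constants $c,C,M>0$, depending only on $N$, with the following property. For every $l$ and all $\bk_1,\dots,\bk_N\in\R^{l+1}$ satisfying (\ref{shell}) and $\delta(\bk)\ne0$,
\[
\delta(\bk)\,\bigl|A^{(N)}_\K(\bk)\bigr|\le C\,(1+E)^M\exp\Bigl(-cW-c\mu\log\bigl(2+E/\mu\bigr)\Bigr).
\]
The same bound holds for each color-ordered open string amplitude.
\end{theorem}

\begin{proof}
Let $\sigma_{ij}=\bk_i\bk_j$ for $ij\in J$, with $1$ added when $i=1$. The Gram matrix $G=(\bk_i\bk_j)$ has at most one negative eigenvalue. The matrix $G-(\sigma_{ij})$ has zero row sums, and its diagonal and its entries in $J$ are constants. Hence it is a fixed matrix. So Proposition \ref{Lorentz} applies with $B$ depending only on $N$, and the differences $\sigma_S-\bk_S^2$ are bounded. It follows that
\[
H(\sigma)\le-cW-c\mu\log(2+E/\mu)+C\log(2+E),
\]
with $E,\mu,W$ now as in (\ref{hard}). We conclude by Theorem \ref{Stirling}.
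\end{proof}

\begin{remark}
The proof uses only that the exponents differ by bounded amounts from the products of real momenta with sum zero and bounded masses. It therefore applies, with the corresponding $\delta$, to the integrals with integer-shifted exponents which occur in open string and superstring amplitudes of any fixed external states.
\end{remark}

\subsection{Scattering at fixed angles}

\begin{theorem}\label{Angle}
Let $\bp_1,\dots,\bp_N$ be real null vectors with sum zero. Let $\bk(\lambda)$ be real momenta satisfying (\ref{shell}), with $\bk_i\bk_j/\lambda\to\bp_i\bp_j$ as $\lambda\to+\infty$.

\noindent(i) For $\K=\R$ or $\C$, and also for each color ordering,
\[
\limsup_{\lambda\to\infty}\frac1\lambda\log\Bigl(\delta(\bk)\,|A^{(N)}_\K(\bk)|\Bigr)\le\kappa H(\bp)\le-c\,W(\bp).
\]

\noindent(ii) Assume that all $\bp_S^2$ are nonzero, that the solutions of the scattering equations are nondegenerate, and that the functions $\bk_i\bk_j-\lambda\bp_i\bp_j$ are holomorphic at $\lambda=\infty$. Then
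\[
\limsup_{\lambda\to\infty}\frac1\lambda\log\Bigl(\delta(\bk)\,|A^{(N)}_\C(\bk)|\Bigr)=2H(\bp)=-\frac{\mathfrak a(\bp)}\pi<0,
\]
where $\mathfrak a(\bp)$ is the least area of the surfaces (\ref{surface}).
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{Stirling}, the continuity and homogeneity of $H$, and Proposition \ref{null}. Part (ii) follows from Theorem \ref{Sharp}, formula (\ref{area}) and Proposition \ref{null}.
\end{proof}

A family as in (ii) is given by $\bk_i=\sqrt\lambda\,\bp_i+\boldsymbol v_i$, where the $\boldsymbol v_i$ are the vertices of a regular $N$-gon of radius $\sqrt2$ in a spatial plane orthogonal to the $\bp_i$. The two conditions on $\bp$ fail only on a proper algebraic subset of $\R^d$. So they hold for generic null momenta when $l\ge N-2$, since the Gram matrices then fill a set with nonempty interior.

\begin{remark}\label{open}
The Kawai-Lewellen-Tye relation \cite{KLT} writes $A_\C^{(N)}$ as a bilinear form in the color-ordered amplitudes, whose coefficients are trigonometric polynomials in the $s_{ij}$. Combine it with Theorem \ref{Sharp} for $j=2$. It follows that, under the hypotheses of (ii), at least one color ordering attains the rate $H(\bp)$.
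\end{remark}

\subsection{Example}
Take $N=5$. Assume that the $\bp_i$ span a Minkowski space of dimension four and that all $\bp_i\bp_j$ are nonzero. The directions of the $\bp_i$ are five points $z_i$ of the celestial sphere that do not lie on a circle. These points and their conjugates solve the scattering equations \cite{FR}. There are two solutions counted with multiplicity \cite{CHY}, so these are all the solutions, and they are nondegenerate. We have $|\bp_i\bp_j|=\omega_i\omega_j|z_i-z_j|^2$ for suitable $\omega_i>0$, and the $\omega_i$ drop out by momentum conservation. The exact rate of the closed string five-point amplitude is therefore
\[
2H(\bp)=\sum_{i<j}\bp_i\bp_j\,\log|\bp_i\bp_j|.
\]

\subsection{Other signatures and other local fields}
Softness requires a single time direction. For $N=4$, take $(\bp_1\bp_2,\bp_2\bp_3,\bp_1\bp_3)=(-1,-1,2)$. This Gram matrix has two negative eigenvalues, and Example \ref{ExBeta} gives $H=2\log2>0$. By Theorem \ref{Sharp}, the closed string amplitude grows exponentially along this direction.

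Softness also requires an Archimedean field. Over $\mathbb Q_p$, with $X_S=\frac12\bk_S^2-1$, the four-point amplitude is
\[
\frac{p-2}{p}+\frac{p-1}{p}\sum_S\frac1{p^{X_S}-1}.
\]
At a fixed physical angle, one $X_S$ tends to $-\infty$ and the other two tend to $+\infty$. The amplitude then tends to $-1/p$. Thus the meromorphic continuation is common to all local fields of characteristic zero, while the exponential decay is not.

\end{document}
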